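# Orthogonal and Exceptional Flavor in 5d SCFTs: A Classification at All Ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** M-theory on a canonical Calabi–Yau threefold singularity defines a 5d SCFT, and each curve of ADE singularities through the singular point contributes a simple flavor algebra. We determine which collections of D- and E-type curves can occur, with no assumption on the rank, a gauge theory phase or a 6d parent. There are at most four such curves, and if there are four, all are of type D. Three curves have types $(D_a,D_b,D_c)$, $(D_a,D_b,E_n)$ or $(D_4,E_6,E_6)$. In the last case both $E_6$ curves are folded to $\mathfrak f_4$. Every configuration on this list is realized by a hypersurface. In particular, no canonical singularity engineers a trinion of type E. The proof rests on a bound for non-abelian points of del Pezzo orbifolds that is independent of the Picard number.

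## 1 Introduction

A large class of 5d $\mathcal N=1$ superconformal field theories (SCFTs) is defined by M-theory on canonical threefold singularities [2,3]. In this setting the flavor symmetry of the fixed point can be studied geometrically. Apruzzi, Lawrie, Lin, Schäfer-Nameki and Wang [1] organized this information into combined fiber diagrams (CFDs). The marked vertices of a CFD are the flavor curves, whose collapse produces non-compact curves of ADE singularities. This gave the flavor symmetries in ranks one and two, refining the classification of [4], and those of many descendants of 6d conformal matter. Later work treats general descendants of 6d theories [5], and theories of ranks two and three through their Coulomb branches [6].

These methods start from a chosen parent theory or a chosen rank. They leave open which flavor symmetries can occur at all. Unitary factors can be arbitrarily numerous, as toric examples show. For types D and E the known examples are much scarcer. Theories with two such factors are constructed in [1,7,9].

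The closest work to ours is that of De Marco, Del Zotto, Graffeo and Sangiovanni [8]. They construct trinions of types $(D_{2j+1},D_k,D_k)$ and $(E_7,D_k,D_k)$, and tetraons of type $(D_{2j},D_k,D_k,D_k)$. They exclude trinions and tetraons of type E within their constructions. They also record a heuristic explanation, due to Ohmori, which assumes a 6d origin.

We settle the question for all Gorenstein canonical singularities.

**Theorem 1.** *Let $o$ be a point of a complex algebraic threefold $X$ with Gorenstein canonical singularities. Consider the analytic branches through $o$ of the singular locus whose transverse singularity is of type D or E. Their types form one of the following collections, with $a,b,c,d\ge4$ and $n=6,7,8$.*

| Number of branches | Types |
|---|---|
| at most 2 | arbitrary |
| 3 | $(D_a,D_b,D_c)$, $(D_a,D_b,E_n)$, $(D_4,E_6,E_6)$ |
| 4 | $(D_a,D_b,D_c,D_d)$ |

*In the case $(D_4,E_6,E_6)$, both $E_6$ branches have non-trivial monodromy. Conversely, every collection in the table occurs on a hypersurface singularity.*

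The theorem concerns the flavor algebra carried by singular curves, which is the one displayed by a CFD. We make no claim about further enhancements that no singular geometry exhibits.

### 1.1 Strategy

We first extract a single compact surface from $o$. It is a del Pezzo orbifold $S$. Distinct D- and E-type branches meet $S$ at distinct points, which we call *forks*. Known bounds on the singular points of a log del Pezzo surface, such as four in Picard number $\rho=1$ [10] and $2\rho+2$ in general [11], depend on $\rho$. We need a bound on forks that does not.

Following Shokurov's theory of complements [12,13], we distinguish two cases.

1. If some anticanonical $\mathbb Q$-divisor on $S$ is not klt, we run a minimal model program along its non-klt locus, in the spirit of [13,14]. This program cannot touch the forks outside that locus.
2. Otherwise we take the cyclic cover defined by an anti-pluricanonical section of least degree. Loginov [15] showed that this cover has $p_g=1$, and used Noether's formula to bound its degree. We show that the forks produce many independent curves on it, even where the section vanishes. The remaining cases are excluded by constructing a second section.

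Section 2 reduces the problem to surfaces. Sections 3 and 4 treat the two cases, section 5 constructs the examples, and section 6 concludes. Appendix A contains a local computation needed in section 4.

## 2 M-theory, Flavor Symmetries and del Pezzo Orbifolds

We use the standard notions of klt, plt, dlt and lc pairs, the different, and inversion of adjunction [16,17].

### 2.1 Flavor from Singular Curves

Let $W$ be a branch through $o$ of the singular locus of $X$. Along $W\setminus\{o\}$ the threefold is a family of Du Val singularities. The branch is *split* if the monodromy around $o$ acts trivially on the Dynkin diagram. It contributes the following flavor algebra.

| Transverse type | Split | Non-split |
|---|---|---|
| $A$ | $\mathfrak{su}$ | $\mathfrak{sp}$ |
| $D_n$ | $\mathfrak{so}(2n)$ | $\mathfrak{so}(2n-1)$, or $\mathfrak g_2$ if $n=4$ |
| $E_n$ | $\mathfrak e_n$ | $\mathfrak f_4$, for $n=6$ |

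This dictionary is used only to interpret the results. The proofs use the following classical fact [18].

**(DV)** In a deformation of a Du Val singularity, the disjoint union of the Dynkin diagrams of a nearby fiber is an induced subgraph of the original diagram. In particular, a nearby fiber has at most one point of type D or E.

### 2.2 Orbifolds and Forks

A *del Pezzo orbifold* is a projective klt surface pair $(S,\Delta)$ such that the coefficients of $\Delta$ have the form $1-1/e$, with $e$ a positive integer, and

$$H=-(K_S+\Delta)$$

is ample. The surface $S$ is rational. Each point $p$ has a chart $\mathbb C^2\to\mathbb C^2/G$, with $G\subset GL_2$ finite, and $\Delta$ records the reflections in $G$. Multiplicities $\operatorname{mult}_p$ are always measured in this chart.

**Definition.** The point $p$ is a *fork* if $\Gamma=G\cap SL_2$ is non-abelian. Its type is the ADE type of $\Gamma$, and $\nu_p$ is the rank of that type.

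Let $s$ be the number of scalar matrices in $G$, which is even at a fork. Put $\ell=|G/\Gamma|$. Let $\bar\Gamma\subset\bar G$ be the images in $PGL_2$, and put $\iota=[\bar G:\bar\Gamma]$. Then

$$\ell=\iota s/2. \tag{2.1}$$

Blowing up the origin of the chart extracts a curve $F_p=\mathbb P^1/\bar G$. It has three orbifold points, of orders $n_1,n_2,n_3$, and its different has coefficients $1-1/n_k$ there. Since $\bar\Gamma$ is normal in $\bar G$ with cyclic quotient, the possible triples $(n_1,n_2,n_3)$ are as follows.

| Type | Order of $\Gamma$ | $\iota=1$ | $\iota=2$ | $\iota=3$ |
|---|---|---|---|---|
| $D_{k+2}$ | $4k$ | $(2,2,k)$ | $(2,2,2k)$ | $(2,3,3)$, only for $k=2$ |
| $E_6$ | 24 | $(2,3,3)$ | $(2,3,4)$ | |
| $E_7$ | 48 | $(2,3,4)$ | | |
| $E_8$ | 120 | $(2,3,5)$ | | |

Write $R_n=H^0(S,\lfloor nH\rfloor)$. In a chart, an element of $R_n$ is a function $h$ with $h(gz)=(\det g)^nh(z)$. In particular it is $\Gamma$-invariant. At a fork we therefore have

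$$
\begin{aligned}
&\operatorname{mult}_p h\equiv 2n \pmod s,\\
&h(p)\ne0\ \Rightarrow\ \ell\mid n,\\
&h(p)=0\ \Rightarrow\ \operatorname{mult}_p h\ge4,\ \text{ and }\ \operatorname{mult}_p h\ge 6\ \text{ in type E}.
\end{aligned}\tag{2.2}
$$

**Lemma 2.1.** *Let $p$ be a fork.*

*(a) For an effective $\mathbb Q$-divisor $Q$, the pair $(S,\Delta+Q)$ is klt at $p$ if and only if $\operatorname{mult}_pQ<2$. If it is lc but not klt at $p$, then $F_p$ has log discrepancy zero.*

*(b) Let $Z$ be a curve through $p$ that has coefficient one in a boundary $B\ge\Delta$. The different on the normalization of $Z$ has coefficient at least one at each point over $p$. If these coefficients sum to one, then $p$ has type D and $Z$ lifts to a node in the chart.*

*Proof.* Every $\bar G$-orbit in $\mathbb P^1$ has at least two points, and at least four in type E.

For (a), blow up the chart. If $\operatorname{mult}_pQ<2$, the strict transform of $Q$ has local intersection number less than one with the exceptional curve at every point. Inversion of adjunction shows that the pair is klt. The remaining claims hold because this curve has log discrepancy $2-\operatorname{mult}_pQ$.

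For (b), the lift of $Z$ is a singular plane curve, of multiplicity at least four in type E. Its conductor has order at least one on each branch, with equality only for a node. On passing to the quotient, the quantity $1-(\text{coefficient of the different})$ is divided by a ramification index, so its sign is unchanged. ∎

### 2.3 From Threefolds to Surfaces

For a set of forks put $\nu=\sum\nu_p$. We call the set *forbidden* if it consists of

- **(I)** three forks, at least two of type E, such that either $\nu\ge17$, or $\nu=16$ and one of the $E_6$ forks has $\iota=1$;
- **(II)** four forks, at least one of type E, so that $\nu\ge18$; or
- **(III)** five forks, so that $\nu\ge20$.

**Theorem 2.** *A del Pezzo orbifold has no forbidden set of forks.*

We prove this in sections 3 and 4. Here we deduce the restrictions in Theorem 1.

By [19, Lemma 1] there is a projective birational morphism $\widehat X\to X$, an isomorphism away from $o$, whose fiber over $o$ is a prime divisor $S$ with $(\widehat X,S)$ plt and $-S$ relatively ample. Adjunction makes $S$ a del Pezzo orbifold $(S,\Delta)$.

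Suppose that the strict transform of a D- or E-type branch meets $S$ at $p$. Take the local cyclic cover $X'\to\widehat X$ that makes $S$ Cartier. It is étale away from $S$. Since $K_{\widehat X}$ is locally equivalent to a multiple of $S$, the divisor $K_{X'}$ is also Cartier. The preimage $S'$ of $S$ is therefore normal, Gorenstein and klt. Thus $S'=\mathbb C^2/\Gamma'$ with $\Gamma'\subset\Gamma$.

An equation for $S'$ presents $X'$ as a deformation of this Du Val singularity. Each branch through $p$ gives the general nearby fiber a singular point of its own transverse type. By (DV), only one D- or E-type branch passes through $p$, and its diagram is a subgraph of that of $\Gamma'$.

Inclusions between non-abelian finite subgroups of $SL_2$ do not decrease the rank, and they preserve the property of being of type E. So distinct branches give distinct forks, of at least the same rank, and E-type branches give E-type forks. Theorem 2 now gives the table in Theorem 1.

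In the case $(D_4,E_6,E_6)$ the forks must have exactly these types. At an $E_6$ fork we then have $\Gamma'=\Gamma$. The deformation $X'$ has an $E_6$ point in every fiber, so it is a product. The deck group $G/\Gamma$ acts freely on its punctured singular curve, with quotient the punctured branch. Hence the monodromy of the branch is the action of $G/\Gamma$ on the Dynkin diagram of $\mathbb C^2/\Gamma$. Theorem 2 gives $\iota=2$, and in that case $\bar G=S_4$ exchanges the two long arms. The branch is non-split.

## 3 Surfaces with a Non-klt Complement

Call a set of forks *small* if it has at most one element, or consists of two forks of type D. A union of two small sets contains no forbidden set.

**Proposition 3.1.** *Suppose that $(S,\Delta+Q)$ is not klt for some effective $Q\equiv H$. Then the set of all forks is a union of two small sets.*

### 3.1 Inner and Outer Forks

After scaling $Q$ to its lc threshold and adding a general ample $\mathbb Q$-divisor, we may assume that $(S,\Delta+Q)$ is lc and not klt, with $Q\equiv H$. Call a fork *outer* if this pair is klt there, and *inner* otherwise.

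Take a dlt modification $(Y,B)\to(S,\Delta+Q)$ that extracts $F_p$ for every inner fork. This is possible by Lemma 2.1(a). All extracted curves have coefficient one in $B$, and

$$K_Y+B\equiv0,\qquad C:=\lfloor B\rfloor\neq0 .$$

Let $\Delta'$ be the strict transform of $\Delta$ with the components of $C$ removed. The support of $B-\Delta'$ contains the pullback of $Q$, so $-(K_Y+\Delta')$ is big.

The different on a component of $C$ has degree at most two. Each intersection point with another component contributes one. On $F_p$, the three orbifold points contribute at least $1-1/n_k$ each. Thus $F_p$ meets the rest of $C$ at most once, and in type E not at all. It follows that *if $C$ is connected, the inner forks form a small set.*

Now let $Z\not\subset C$ be a curve of geometric genus $g$, with coefficient $z<1$ in $B$. The different of $B+(1-z)Z$ on the normalization of $Z$ satisfies

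$$\deg\operatorname{Diff}_Z=2-2g+(1-z)Z^2. \tag{3.1}$$

Each point of $Z\cap C$ contributes at least one. So does each outer fork on $Z$, by Lemma 2.1(b). Hence no curve of negative self-intersection joins $C$ to an outer fork.

Run the minimal model program for the klt divisor $K_Y+B-\epsilon C\equiv-\epsilon C$. Every contracted curve meets $C$ positively, so the outer forks are untouched. The curve $C$ remains the non-klt locus, and the connectedness lemma shows that its number of connected components is constant. We obtain a morphism

$$\beta:Y\to Y',$$

where either $\rho(Y')=1$, or $Y'$ is ruled over $\mathbb P^1$ with irreducible fibers $f$ and $C\cdot f>0$. We keep the names $B,C,\Delta'$ on $Y'$.

Suppose that $C$ is disconnected. Then $Y'$ is ruled and $C$ consists of two disjoint sections. On each fiber their two intersection points exhaust (3.1). So there are no outer forks. There is also no zero-dimensional lc center, since it would contribute more than one on the fiber through it. The two sections are therefore the only divisors of log discrepancy zero, and there are at most two inner forks. This proves Proposition 3.1 in this case.

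From now on $C$ is connected. We are done whenever the outer forks form a small set.

### 3.2 Big Boundaries

**Lemma 3.2.** *If $K_{Y'}+C+\Delta'\equiv0$, the outer forks form a small set.*

*Proof.* Here $C\equiv-(K_{Y'}+\Delta')$ is big. Since $Y'$ is rational, $K_{Y'}+C+\Delta'$ is torsion. Take its index-one cover. Each outer fork lifts to Du Val points of the same type. Minimally resolve all other singular points. We obtain a Gorenstein surface with a big effective anticanonical divisor $P$ that avoids these Du Val points.

Run the minimal model program for $K$. Suppose that a $K$-negative curve $Z$ with $Z^2\le0$ passes through a singular point. Lemma 2.1(b) gives $(K+Z)\cdot Z\ge-1$, while $K\cdot Z\le-1$ because $K$ is Cartier. Thus $Z^2=0$ and $K\cdot Z=-1$, and $Z$ contains exactly one singular point, of type D. In particular the birational steps avoid the singular points.

If the program ends in Picard number one, then $0<K^2=9-\sum\nu_p$, summed over the singular points. These then form a small set.

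Otherwise it ends in a ruling. Each singular point has type D and lies on its own double fiber $2Z$. Since $P\cdot Z=1$, the horizontal part $P_0$ of $P$ is a reduced irreducible bisection, ramified at each such fiber. If there are three of these fibers, $P_0$ has positive genus, so

$$0\le(K+P_0)\cdot P_0=-(P-P_0)\cdot P_0.$$

Hence $P=P_0$. But $P^2=K^2\le8-12<0$, and an irreducible negative curve is not big. So there are at most two singular points. ∎

**Lemma 3.3.** *If $\rho(Y')=1$, the outer forks form a small set.*

*Proof.* Write $K_{Y'}+C+\Delta'\equiv-\delta C$ with $\delta\ge0$. By Lemma 3.2 we may assume $\delta>0$.

Form the cone $\operatorname{Spec}\bigoplus_{k\ge0}H^0(Y',kC)$, and let $\tau$ be the degree-one function defining $C$. With boundary the cone over $C+\Delta'$, this is an lc pair. The exceptional copy of $Y'$ over the vertex has log discrepancy $\delta$. Hence every divisor centered at the vertex has positive log discrepancy.

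Take the index-one cover of this cone with respect to its canonical divisor plus the cone over $\Delta'$. The result is a Gorenstein canonical threefold. Every divisor $E$ centered at its vertex has log discrepancy greater than $\operatorname{ord}_E\tau\ge1$. By Reid's theorem, a Gorenstein canonical threefold point that is not the center of a crepant divisor is compound Du Val [16, §5.3]. By (DV), it lies on at most one curve of type D or E.

The locus $\tau\ne0$ of the cone is $(Y'\setminus C)\times\mathbb C^*$, so every outer fork gives such a curve. There is therefore at most one outer fork. ∎

### 3.3 Rulings

It remains to treat the case where $Y'$ is ruled. Let $Z_k$ be the reduced fiber through an outer fork $p_k$. By (3.1), the fork $p_k$ has type D and is the only one on $Z_k$. Moreover $Z_k$ meets $C$ at one point $x_k$, where the different has coefficient one. We may assume that there are at least three outer forks.

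The same count with $C+\Delta'$ in place of $B$ gives $(K_{Y'}+C+\Delta')\cdot f=0$. Thus

$$K_{Y'}+C+\Delta'\equiv-\gamma f,\qquad\gamma>0, \tag{3.2}$$

where $\gamma=0$ is excluded by Lemma 3.2.

By inversion of adjunction, the pair remains lc at $x_k$ when the coefficient of $Z_k$ is raised to one. So $x_k$ is a cyclic quotient point, of some order $r_k$, whose toric axes are $C$ and $Z_k$. No other component of $B$ passes through it. In particular $C$ has a unique horizontal component $C_0$, of degree one or two over the base.

**Degree two.** The curve $C_0$ is ramified at every $x_k$, so it has positive genus. By adjunction it has genus one and zero different. Thus $C=C_0$ already on $Y$, and there are no inner forks. There are at most four outer forks by the Hurwitz formula, as required.

**Degree one.** The scheme-theoretic fiber is $r_kZ_k$. Let $1-1/e_k$ be the coefficient of $Z_k$ in $\Delta'$, and put $N_k=r_ke_k$. The different of $C+\Delta'$ on $C_0$ has coefficient $1-1/N_k$ at $x_k$.

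In the chart at $p_k$, a coordinate on the base pulls back to a unit times the $N_k$-th power of the equation of a node. The group $\Gamma$ exchanges the two branches of the node, and so changes the sign of its quadratic term. Hence $N_k$ is even. By (3.2) we have $\sum(1-1/N_k)<2$. Therefore

$$\text{there are exactly three outer forks, and at least two of the }N_k\text{ equal }2. \tag{3.3}$$

The different of $B$ on $C_0$ has degree two. Its coefficients at $x_1,x_2,x_3$ lie in $[\frac12,1)$, because $Z_k$ has coefficient less than one in $B$. It therefore has no point of coefficient one. Again $C=C_0$ on $Y$, so there is at most one inner fork. It remains to show that an inner fork $p$ cannot have type E.

Suppose it does. Then $C_0=F_p$ is the only curve extracted by $Y\to S$. Its three orbifold points contribute at least $11/6$ to the different of $B$, so they must be $x_1,x_2,x_3$. We claim that $n_k\le N_k$. Since two of the $n_k$ are at least three, this contradicts (3.3).

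All $\beta$-exceptional curves in the $k$-th fiber lie over $x_k$, and they have log discrepancy at most one for $(Y',B)$. A non-toric divisor over $x_k$ has log discrepancy at least one for $C_0+Z_k$, and hence greater than one for $B$. So $\beta$ is toric over $x_k$. Exactly one component $Z'$ of this fiber of $Y$ meets $F_p$.

Let $\Xi$ be the part supported in this fiber of the $\beta$-exceptional divisor

$$K_Y+F_p+\Delta'-\beta^*(K_{Y'}+C_0+\Delta').$$

Every component $Z\ne Z'$ of the fiber satisfies $\Xi\cdot Z=-H\cdot Z<0$. Choose $\lambda$ maximal such that $\Xi-\lambda f\ge0$, with $f$ this fiber. Then $\lambda\le0$, since $Z_k$ does not appear in $\Xi$. A component absent from $\Xi-\lambda f$ meets it non-negatively, so it must be $Z'$. Thus $Z'$ has non-positive coefficient in $\Xi$. Restricting to $F_p$ gives $1-1/n_k\le1-1/N_k$. This proves the claim and Proposition 3.1. ∎

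## 4 Surfaces without a Non-klt Complement

We now assume that $(S,\Delta+Q)$ is klt for every effective $Q\equiv H$. Let $\mu$ be the least positive integer with $R_\mu\ne0$. For a non-zero $t\in R_\mu$ write $T=\operatorname{div}t\equiv\mu H$. The pair $(S,\Delta+T/\mu)$ is klt.

### 4.1 Lifting Sections from Forks

Let $Q\equiv\lambda H$ be effective, and let $\mathcal J(Q)$ be its multiplier ideal, computed in the charts. Nadel vanishing [20], which on the orbifold is Kawamata–Viehweg vanishing on a log resolution, says that

$$R_n\longrightarrow H^0\big(\mathcal O(nH)\otimes\mathcal O/\mathcal J(Q)\big)\quad\text{is surjective if }\lambda<n+1. \tag{4.1}$$

**Lemma 4.1.** *Let $p_1,\dots,p_k$ be forks with $\ell_i\mid n$. Suppose that an effective $Q\equiv\lambda H$, with $\lambda<n+1$, has multiplicity at least two at each of them. Then some element of $R_n$ is non-zero at exactly one of the $p_i$.*

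*Proof.* Add to $Q$ a small multiple of a divisor proportional to $H$ that passes through all the $p_i$ and shares no component with $Q$. Rescale so that the least multiplicity is two, say at $p_1$.

At least two components now pass through $p_1$, and each lifts to a curve of multiplicity at least two. Their coefficients in the chart are therefore less than one. So $p_1$ is an isolated point of the zero set of $\mathcal J(Q)$, and the other $p_i$ also lie in that set. Use (4.1) to lift a section that is a generator at $p_1$ and zero on the rest of this subscheme. ∎

**Lemma 4.2.** *Suppose that $t$ vanishes at a fork $p$ with multiplicity $d$. Then $\ell\ge\mu$, some element of $R_\ell$ is non-zero at $p$, and*

$$2\mu=js+d\quad\text{for an integer }j\text{ with }1\le j<\iota. \tag{4.2}$$

*If $p$ has type E, or if $j=2$, then $\mu\ge6$, and $\mu=6$ implies $\ell=6$.*

*Proof.* By (2.2), $T/2$ has multiplicity at least two at $p$. By Lemma 4.1, a section non-zero at $p$ exists in every degree $n\ge\mu/2$ divisible by $\ell$. If $\ell<\mu$, the largest multiple of $\ell$ below $\mu$ is such a degree, contrary to the choice of $\mu$. So $\ell\ge\mu$, and we may take $n=\ell$.

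The number $j=(2\mu-d)/s$ is an integer by (2.2). It is positive because the pair is klt. Also $js<2\mu\le2\ell=\iota s$, which proves (4.2).

In type E we have $(\iota,j)=(2,1)$, and $\ell\ge\mu$ becomes $s\ge d\ge6$. If $j=2$, then $\iota=3$, and $\ell\ge\mu$ becomes $s\ge d\ge4$. The last assertion follows from (4.2) and (2.1). ∎

### 4.2 The Cyclic Cover

Regard $t^{-1}$ as a rational $\mu$-canonical form. Let $\overline M\to S$ be the normalized cyclic cover on which $t^{-1}=\omega^\mu$ for a two-form $\omega$. It is irreducible of degree $\mu$, by minimality of $\mu$.

If a divisor $E$ over $S$ has log discrepancy $A(E)$ for $(S,\Delta+T/\mu)$, and the cover has ramification index $e$ there, then $\omega$ has order $eA(E)-1$ above $E$. Thus $\omega$ is holomorphic on every resolution. The preimage $M$ of $S\setminus T$ has Du Val singularities, and $\omega$ has no zeros on its minimal resolution.

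Along a component of $T$, choose an orbifold coordinate $z$ with $t=z^b$, and put $g=\gcd(b,\mu)$. On a curve $\widetilde T\subset\overline M$ above this component,

$$\operatorname{ord}_{\widetilde T}\omega=\frac{\mu-b}{g}-1\le\mu-2,\qquad \operatorname{ord}_{\widetilde T}(T/\mu)=\frac bg\ge1. \tag{4.3}$$

Let $\widetilde M$ be a resolution that is minimal over $M$ and on which the reduced preimage $\widetilde\Theta$ of $T$ has simple normal crossings. We need a logarithmic form of the equality $p_g=1$ in [15, Lemma 2.4]:

$$H^0(K_{\widetilde M}+\widetilde\Theta)=\mathbb C\,\omega. \tag{4.4}$$

To prove it, decompose under the deck group. An eigenform can be written as $h\,t^{-n/\mu}\omega$ with $0\le n<\mu$, where $h$ is a rational section of $nH$ that is regular off $T$. Having at most a logarithmic pole requires

$$\operatorname{ord}_z h\ge-1+(n+1)b/\mu>-1 .$$

So $h\in R_n$. Hence $n=0$ and $h$ is constant.

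Let $N$ be the minimal model of $\widetilde M$. The map $\widetilde M\to N$ contracts only zeros of $\omega$. So the minimal resolution of $M$ is an open subset $N\setminus\Theta$, where $\Theta$ is the image of $\widetilde\Theta$.

**Lemma 4.3.** *The forks give mutually disjoint negative definite configurations of curves on $N$, of the following ranks $\nu_p'$.*

| Behavior of $t$ | Fork | $\nu'_p$ |
|---|---|---|
| $t(p)\ne0$ | any | $(\mu/\ell)\,\nu_p$ |
| $t(p)=0$, $j=1$ | $E_6$, $\iota=2$ | $7$ |
| $t(p)=0$, $j=1$ | $D_{k+2}$, $\iota=2$ | $2k+2$ |
| $t(p)=0$, $j=1$ | $D_4$, $\iota=3$ | $6$ |
| $t(p)=0$, $j=2$ | $D_4$, $\iota=3$ | at least $5$ |

The table is exhaustive by (4.2). In its first row, $p$ lifts to $\mu/\ell$ Du Val points $\mathbb C^2/\Gamma$. The other rows are proved in appendix A. Note that a zero of $t$ always raises the rank, and raises it by at least two at a D-type fork with $j=1$.

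From now on, fix a forbidden set of forks, and put $\nu'=\sum\nu'_p\ge\nu\ge16$. Since $p_g(N)=1$, Noether's formula gives

$$\nu'+1\le\rho(N)\le h^{1,1}(N)=20-8q(N)-K_N^2 .$$

The deck group acts on $N$, and it acts faithfully on $\omega$. As in [15, Lemma 3.1], Euler's function therefore satisfies $\varphi(\mu)\le b_2(N)-\rho(N)\le21-\nu'$. For every choice of $t$ we conclude that

$$q(N)=0,\qquad \nu'\le19,\qquad \nu'\ge18\ \Rightarrow\ \mu\le6. \tag{4.5}$$

This excludes forbidden sets of kind (III). It also shows that $\ell=\mu$ at every fork of our set where $t\ne0$.

### 4.3 A Lower Bound on the Volume

Put $V=\mu(\mu+1)^2H^2$. We have $\dim R_n=\frac12n^2H^2+O(n)$, and multiplicity $m$ at a fork imposes $m^2/(2|G|)+O(m)$ conditions. For forks with $\ell_i=\mu$, that is $|G_i|=\mu|\Gamma_i|$, this count shows that

$$V>\sum_i\frac4{|\Gamma_i|}\quad\Longrightarrow\quad\text{Lemma 4.1 applies to the }p_i\text{ with }n=\mu. \tag{4.6}$$

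**Lemma 4.4.** *Suppose that $t$ vanishes at no fork of the forbidden set. Then one of the following holds.*

*(a) $V>4/9$, and $V\ge49/36$ if $\mu\le6$.*

*(b) $\nu=16$, and for some $\mu\le n<2\mu$ there is an element of $R_n$ that is not a scalar multiple of $t$.*

*Proof.* By (4.4), $q=0$ and the residue sequence, $H^0(K_{\widetilde\Theta})=0$. So $\widetilde\Theta$ is a tree of rational curves. Consequently $\Theta$ and all its subcurves have first Betti number zero. The curve $\Theta$ also supports a big divisor, since $T$ is ample.

The surface $N$ is not properly elliptic. Otherwise, as $\chi(\mathcal O_N)=2$, its unique canonical divisor would be supported on multiple fibers [21]. These have non-zero first Betti number, and they would lie in $\Theta$. So $N$ is of general type or is a K3 surface.

Let $P$ be an effective divisor supported on $\Theta$, whose pullback has order at most $c$ along every curve $\widetilde T$. By (4.3) and normality of $\overline M$, sections of $kP$ are sections of the pullback of $kcT/\mu$ to $\overline M$. Comparing volumes gives

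$$P^2\le c^2\mu H^2. \tag{4.7}$$

Put $c_0=\max(1,\mu-2)$. To prove (a), it suffices to find $P$ and $m\ge1$ such that $c=mc_0$ is admissible and $P^2/m^2\ge4/9$. Indeed, (4.7) then gives $V\ge\frac49(\mu+1)^2/c_0^2$.

If $N$ is of general type, take $P=\operatorname{div}\omega$ and $m=1$, using (4.3).

Now let $N$ be a K3 surface. For a reduced curve $P$ with maximal multiplicity $m$, its order along an exceptional divisor is at most $m$ times the discrepancy of that divisor. So $c=mc_0$ is admissible by (4.3). We obtain (a) in two situations.

- $\Theta$ has an irreducible component $P$ with $P^2>0$. The genus formula gives $P^2\ge\max(2,\,m(m-1)-2)\ge\frac49m^2$.
- $\Theta$ contains two $(-2)$-curves with intersection number at least three. Their sum has $P^2\ge2$ and $m=2$.

In the remaining case, $\Theta$ contains an irreducible curve of square zero or an affine Dynkin configuration, because it is not negative definite. This subcurve supports a fiber $f$ of a genus one fibration on $N$ [21]. Since $b_1(f)=0$, its Euler number is at least two, with equality only for a cuspidal cubic.

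The configurations of Lemma 4.3 are disjoint from $f$, so they lie in fibers of types $I_n^*$, $IV^*$, $III^*$ or $II^*$. Such a fiber contains at most two of the configurations, and an E-type configuration is alone in its fiber. So at least three fibers are needed. The Euler number of each exceeds the rank of its root lattice by two. Thus

$$24\ge\nu+6+e(f).$$

It follows that $\nu=16$ and that $f$ is cuspidal.

The fibration gives a non-constant function with polar divisor $f$. The lc threshold of a cusp is $5/6$. So along each $\widetilde T$ this function has order at least $-\frac65(1-b/\mu)$, in the normalization $\operatorname{ord}z=1$. The same holds for its eigencomponents under the deck group, one of which is non-constant. Write that one as $h\,t^{-n/\mu}$ with $\mu\le n<2\mu$. Then $\operatorname{ord}_zh>b-\frac65>-1$. So $h\in R_n$, which proves (b). ∎

### 4.4 Excluding the Forbidden Sets

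**Case 1: $\dim R_\mu=1$.** If $t$ vanishes at a fork, Lemma 4.2 gives $\ell>\mu$ there.

Suppose that $t$ vanishes at two forks of our set. Then $\nu'\ge18$, so $\mu\le6$. By the last part of Lemma 4.2, both forks have type D and $j=1$. The set is then of kind (II), and $\nu'\ge22$, contrary to (4.5).

So $t$ is non-zero at two or more forks of the set, and these have $\ell=\mu$. Lemma 4.1 cannot apply to two of them with $n=\mu$, since it would give a section independent of $t$. In particular,

$$R_n=0\quad\text{for }\mu<n<2\mu. \tag{4.8}$$

Indeed, by (2.2) a non-zero $h\in R_n$ would vanish at both forks, and we could take $Q=\frac12\operatorname{div}h$.

Suppose next that $t$ vanishes at exactly one fork $p$ of the set. Choose $u\in R_\ell$ with $u(p)\ne0$. By (4.8) we have $\ell\ge2\mu$. Equations (2.1) and (4.2) then force $\iota=3$, $j=1$ and $s\ge2d\ge8$. Now $\nu'\ge\nu+2\ge18$, so $\mu\le6$. Therefore

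$$\mu=6,\qquad\ell=12,\qquad\nu\le17.$$

The set consists of the $D_4$ fork $p$ and two E-type forks $p_1,p_2$. One of these, say $p_1$, has $\iota=1$: this is the hypothesis if $\nu=16$, and it holds for the $E_7$ fork if $\nu=17$. So $s=12$ at $p_1$.

Choose constants $c_i$ such that $u_i=u-c_it^2$ vanishes at $p_i$. These sections are non-zero, since $u_i(p)\ne0$. By (2.2), $\operatorname{mult}_{p_1}u_1\ge12$ and $\operatorname{mult}_{p_2}u_2\ge6$. Lemma 4.1 then applies with $n=6$ to

$$Q=\tfrac16\operatorname{div}u_1+\tfrac13\operatorname{div}u_2\equiv6H,$$

which is a contradiction.

Thus $t$ vanishes at no fork of the set. By (4.8), Lemma 4.4(a) holds. For kind (I), two E-type forks have $\sum4/|\Gamma_i|\le1/3<V$. For kind (II) we have $\mu\le6$, and an E-type fork together with any other fork has $\sum4/|\Gamma_i|\le2/3<V$. In both cases (4.6) gives a contradiction.

**Case 2: $\dim R_\mu\ge2$.** Every fork is now a zero of some non-zero element of $R_\mu$. By (4.2), every fork has $\iota>1$. So the E-type forks have type $E_6$, and $\nu\ge17$.

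Take a section vanishing at an $E_6$ fork. It gives $\nu'\ge18$. By (4.5) and Lemma 4.2, $\mu=6$ and this fork has $\ell=6$.

Take a section vanishing at a D-type fork of the set. If $j=1$, then $\nu+2\le19$, so the set has type $(D_5,E_6,E_6)$. But then $\nu'\ge8+6+6=20$, which is impossible. So $j=2$, and the fork has type $D_4$ and $\ell=6$. Only the types $D_4$ and $E_6$ remain, and hence $\nu\ge18$.

By Lemma 4.2, a general element of $R_6$ is non-zero at all forks of the set. Lemma 4.4 gives $V\ge49/36$. Three of the forks, including one of type $E_6$, satisfy

$$\sum\frac4{|\Gamma_i|}\le\frac16+\frac12+\frac12<\frac{49}{36}.$$

By (4.6), some non-zero element of $R_6$ vanishes at two of them. For that section $\nu'\ge\nu+2\ge20$, contrary to (4.5).

Together with Proposition 3.1, this proves Theorem 2. ∎

## 5 Realizing the Configurations

It remains to construct every entry of the table in Theorem 1. We start from four families of double covers $y^2=F$ of $\mathbb C^3$, where $a,b,c,k\ge2$.

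| | $F$ | Singular curves |
|---|---|---|
| (i) | $x^3+u^5v^5$ | $(E_8,E_8)$ |
| (ii) | $x^3+u^3v^4(u+v)^4$ | $(D_4,E_6,E_6)$ |
| (iii) | $v\,(w^2z^2+v^aw^3+v^bz^5)$ | $(D_{a+2},D_{b+2},E_8)$ |
| (iv) | $g_1g_2g_3\,(w^2+g_1^ag_2^bg_3^c)$ | $(D_{a+2},D_{b+2},D_{c+2},D_{2k})$ |

In (iv), $g_1=u$ and $g_{2,3}=v\pm u^{k-1}$. Models (i) and (ii) are Weierstrass models of the kind used in F-theory, and (i) is $(E_8,E_8)$ conformal matter [24]. For $a=b=c$, model (iv) is the tetraon of [8].

The types follow from the Du Val normal forms. In (i) and (ii), the curves lie in $x=y=0$, over the linear factors. In (iii), they are the $w$-, $z$- and $v$-axes. In (iv), they are the curves $w=g_i=0$ and the $w$-axis.

### 5.1 Canonical Singularities

For squarefree $F$, the threefold $y^2=F$ is canonical exactly when its holomorphic three-form is locally square integrable. This means that $1/|F|$ is locally integrable.

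For (i) and (ii), write $F=x^3+g$. Integrating over $x$ gives at most a constant times $|g|^{-1/3}$. This is integrable, because each linear factor of $g$ has multiplicity less than 6 and the total degree is less than 12.

For (iv), put $g=g_1g_2g_3$. Integrating over $w$ gives at most a constant times $(1+|\log|g||)/|g|$. This is integrable, because $y^2=g$ is Du Val, so that the lc threshold of $g$ exceeds $1/2$.

For (iii), the exponent vectors in $(w,z,v)$ are

$$m_0=(2,2,1),\qquad m_1=(3,0,a+1),\qquad m_2=(0,5,b+1).$$

They are linearly independent, so $F$ is Newton non-degenerate. By Howald's theorem [22], $1/|F|$ is locally integrable if $(2,2,2)$ lies in the interior of the Newton polyhedron. For small $\epsilon>0$, the point $(1-\epsilon)m_0+\frac\epsilon8(5m_1+3m_2)$ has all coordinates less than two. So the condition holds.

### 5.2 The Remaining Entries

Small deformations of these hypersurfaces are rational [23], and hence canonical. Let $I$ be the ideal of a union of singular curves. For large $M$, adding an element of $I^M$ does not change the transverse types along those curves, by finite determinacy.

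Each $E_8$ curve in (i) and (iii), and the $D_{2k}$ curve in (iv), is a coordinate axis whose coordinate $\tau$ vanishes on the other singular curves. Adding $\epsilon\tau^M$ times a suitable monomial lowers its type and preserves the others.

- In the transverse form $x^3+u^5$, the monomials $xu^3$ and $u^4$ give $E_7$ and $E_6$.
- In (iv), for $k\ge3$, the monomial $u^{2k-2}$ gives $D_{2k-1}$.

Finally, let $I$ be the ideal of the origin together with the curves we wish to keep. Add a small general element of $I^M$. By Bertini's theorem, this removes all other singular curves. These operations produce every entry of the table, which completes the proof of Theorem 1. ∎

## 6 Conclusions and Outlook

Consider the flavor algebra carried by the singular curves of any Gorenstein canonical threefold point. Through the dictionary of section 2.1, Theorem 1 gives the following rules at every rank.

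1. At most four simple factors are neither $\mathfrak{su}$ nor $\mathfrak{sp}$. If there are four, each is orthogonal or $\mathfrak g_2$.
2. At most two factors belong to $\{\mathfrak f_4,\mathfrak e_6,\mathfrak e_7,\mathfrak e_8\}$.
3. If two such factors occur together with a further factor that is neither $\mathfrak{su}$ nor $\mathfrak{sp}$, then both are $\mathfrak f_4$, and the further factor comes from a $D_4$ curve.

The same rules hold for the marked subgraph of any CFD that arises from such a singularity. They therefore constrain the gluing of CFDs proposed in [1]. They also show that the absence of E-type trinions found in [8] is independent of the constructions used there, and that the tetraons of [8] have the largest possible number of D-type curves.

We have classified transverse types, but not all the monodromies they can carry. For example, model (ii) has algebra $\mathfrak g_2\oplus\mathfrak f_4\oplus\mathfrak f_4$. In model (iii), the odd powers $w^3$ and $z^5$ make both D-type curves non-split, which gives

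$$\mathfrak e_8\oplus\mathfrak{so}(2a+3)\oplus\mathfrak{so}(2b+3).$$

We leave open whether an $E_8$ curve can coexist with two split D-type curves, and which A-type curves can accompany each entry of the table.

## Appendix A: The Cover over a Zero of the Section

We prove the last four rows of Lemma 4.3. Let $t$ vanish at the fork $p$, and write $F=F_p$. Its log discrepancy for $(S,\Delta+T/\mu)$ is

$$A(F)=\frac{2-d/\mu}{s}=\frac j\mu.$$

We will modify $S$ over $p$ so that, on the cover, $\omega$ has no zeros near the preimage $\widetilde F$ of $F$. The singular points on $\widetilde F$ are then Du Val. After resolving them minimally, we obtain a configuration that is negative definite, because it maps to $p$. It survives unchanged on $N$, because only zeros of $\omega$ are contracted. Configurations over different forks remain disjoint for the same reason.

### A.1 Toric Coordinates

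Blow up the origin of the chart. Consider a point of the exceptional curve with stabilizer of order $n$ in $\bar G$, where $n=1$ is allowed. Choose coordinates $(x,y)$ that diagonalize its stabilizer in $G$, with exceptional curve $y=0$. Then $t=y^d\,t_1(x,y^s)$.

The quotient is toric. Its lattice $\Lambda$ of monomial valuations contains $L=(1,0)$ and $F=(0,1/s)$, which span a sublattice of index $n$. For $v=\alpha L+\beta F$,

$$A(v)=\alpha+\frac{\beta j-v(t_1)}\mu. \tag{A.1}$$

Near the fixed point of a cone where $t_1$ is a monomial times a unit, $A$ is linear. There the cover consists of $\mu/[\Lambda:\Lambda']$ copies of the toric surface with lattice

$$\Lambda'=\{v\in\Lambda:A(v)\in\mathbb Z\}.$$

On a ray with primitive generator $v\in\Lambda'$, the form $\omega$ has order $A(v)-1$.

### A.2 The Case $j=1$

Let $m$ be the order of $t_1(x,0)$ at $x=0$. If $m>0$, insert the ray $L'=L+mF$. If $m=0$, put $L'=L$. Near the fixed point of the cone $\langle L',F\rangle$, the function $t_1$ is $x^m$ times a unit.

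By (A.1), $A(L')=A(\mu F)=1$. Also $[\Lambda:\Lambda']=\mu$, so $L'$ and $\mu F$ span a sublattice of index $n$ in $\Lambda'$. The cover thus has an $A_{n-1}$ point, and $\omega$ has no zeros near it.

Doing this at all points of $F$ gives a configuration of rank $1+\sum_k(n_k-1)$. For the triples $(2,3,4)$, $(2,2,2k)$ and $(2,3,3)$, this equals $7$, $2k+2$ and $6$.

### A.3 The Case $j=2$

Here $\bar G=A_4$, the group $\Gamma$ is the quaternion group, $\ell=3s/2$ and $\mu=s+d/2$. We first determine the local form of $t$.

The commutator subgroup of $G$ is $\Gamma$. So every semi-invariant function $h$ has character $\det^n$ for some $n$ modulo $\ell$. Define its class $c(h)\in\mathbb Z/3$ by

$$n\equiv\tfrac12\operatorname{mult}_ph+\tfrac12\,c(h)\,s\pmod\ell.$$

Classes add under multiplication, and $c(t)=2$. The tetrahedral form of degree six has class zero. The two quartic forms $\Phi,\Psi$ have classes 1 and 2 in some order: their product is invariant under the binary tetrahedral group, while their ratio is not.

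Let $r$ be a semi-invariant reduced equation for $T$ in the chart. Its multiplicity is even and at least four. We claim that it equals four.

Otherwise choose $\psi\in\{1,\Phi,\Psi\}$ with $c(\psi)=c(r)$. If $r$ has multiplicity six, then $\psi=1$. In all cases $h=\psi t/r$ has class 2 and multiplicity $d'\le d-4$. So $h$ is a local section of degree $n=s+d'/2$, and $0<n<\mu$.

Put $\lambda=(d'+2)/d<1$. Then $\lambda\mu=d'/2+1+\lambda s<n+1$. The function $h$ lies in $\mathcal J(\lambda T)$ on a punctured neighborhood of $p$, because it is divisible by $t/r$. It does not lie in this ideal at $p$, because $\operatorname{mult}_p(\lambda T)=d'+2$. It thus defines a non-zero element, supported at $p$, of the target of (4.1). This gives $R_n\ne0$, a contradiction.

So $r$ has multiplicity four. It has no proper semi-invariant factor, and therefore $t$ is a unit times $r^b$. In particular $\mu=s+2b$ is even. The strict transform of $T$ meets $F$ only at one of its two points of order three, and it does so transversally in the blown-up chart.

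At that point we may take $t_1$ to be $x^b$ times a unit, so that $0<A(L)<1$. The vector $F'=\frac\mu2F$ has $A(F')=1$. Choose a basis of $\Lambda'$ in which $F'=(1,0)$ and $A$ is the first coordinate. With a suitable orientation, the second coordinate of $L$ is

$$\frac{3\mu/2}{[\Lambda:\Lambda']}\ge\frac32.$$

So the ray through $(1,1)$ lies inside the cone. After inserting it, $\omega$ has no zeros near $\widetilde F$ at this point. It has none at the other points of $\widetilde F$, where $t_1$ is a unit and $A(L)=1$.

At the other point of order three we have $\mu A(L)=\mu$ and $\mu A(F)=2$. Since $L$ and $F$ span a sublattice of odd index, $[\Lambda:\Lambda']=\mu/2$. The cover therefore has two $A_2$ points there. Together with $\widetilde F$, they give rank at least five. ∎
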